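\documentclass[12pt, reqno]{amsart}
\usepackage{amssymb, amsthm, amsmath}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Sp{\mathbb{S}}
\def\I{\mathbf{1}}
\def\F{\mathcal{F}}
\def\bj{\mathbf{j}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{Convex records of multidimensional random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R_n$ be the number of times $k\le n$ at which a random walk in $\R^d$ steps out of the convex hull of its past. From simulations of two planar walks, Godr\`eche and Luck (2024) predicted that $R_n/\E R_n$ has a non-degenerate universal limit law. We prove this for every symmetric planar walk with finite variance, on a lattice or not. The limit is the normalized perimeter of the convex hull of Brownian motion.

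For any $d\ge2$ and any walk with zero mean and identity covariance, we show that $R_n$ is asymptotically $(\log n)^{d-1}$ times a weighted mean width of the hull. This gives a functional limit theorem, convergence of all moments, and a necessary and sufficient condition for the limit law to be the universal one. The condition fails for some asymmetric walks. We also find the limit law for symmetric walks attracted to a stable process.

The proofs use the blockwise cycle lemma, which Vysotsky and Zaporozhets applied to expected numbers of faces. Here it is applied conditionally on the past, and it reduces convex records to one-dimensional ones.
\end{abstract}

\maketitle

\section{Introduction and results for planar random walks}

\subsection{Motivation}
Let $S_n=X_1+\dots+X_n$ be a random walk in $\R^d$, with $S_0=0$, and put $C_n:=\conv(S_0,\dots,S_n)$. A time $k\ge1$ is a {\it convex record} if $S_k\notin C_{k-1}$. We study the number of convex records,
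$$R_n:=\#\{1\le k\le n: S_k\notin C_{k-1}\}.$$
It counts how often an on-line algorithm has to rebuild the hull. It is also the affine invariant extension to $\R^d$ of the number of new maxima and minima of a walk on the line. On the line, records form renewal processes and their distribution is well understood; see Feller~\cite[Ch.~XII]{Feller} and Majumdar and Ziff~\cite{MZ}. For $d\ge2$ there is no such renewal structure.

The mean of $R_n$ is accessible because time reversal gives $\P(S_k\notin C_{k-1})=\P(0\notin\conv(S_1,\dots,S_k))$. Suppose that the increments are centrally symmetric and satisfy
\begin{equation}\label{H}
\P(X_1\in A)=0\quad\text{for every affine hyperplane }A\subset\R^d. \tag{H}
\end{equation}
Then these probabilities were computed by Vysotsky and Zaporozhets~\cite{VZ} for $d=2$, and by Kabluchko, Vysotsky and Zaporozhets~\cite{KVZ} for all $d$. Summing them gives
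\begin{equation}\label{mean}
\E R_n\sim\frac{2c_d}{\sqrt\pi}\sqrt n\,(\log n)^{d-1},\qquad c_d:=\frac1{2^{d-2}(d-1)!}.
\end{equation}

Godr\`eche and Luck~\cite{GL} examined the distribution of $R_n$ for two planar walks. One was the Pearson walk, whose steps are uniform on a circle, and the other was the simple walk on $\Z^2$. Their simulations led to the following prediction.

\medskip
\noindent{\bf Conjecture} (Godr\`eche and Luck). {\it The ratio $R_n/\E R_n$ converges in distribution to a non-degenerate limit, which is the same for both walks.}
\medskip

To our knowledge, no limit theorem for $R_n$ has been proved for any centred walk in dimension $d\ge2$, and the limit has not been identified. We settle the conjecture and determine how far the universality extends.

\subsection{First results}
Let $\mathcal P$ be the perimeter of the convex hull of a standard planar Brownian motion run for unit time. Put
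$$\beta:=\sum_{m=1}^\infty\frac{\P(S_m=0)}m .$$

\begin{theo}\label{planar}
Let $d=2$. Assume that $X_1$ is centrally symmetric, square-integrable, and not supported on a line. Then $\beta<\infty$ and
$$\frac{R_n}{\sqrt n\log n}\stackrel{d}{\longrightarrow}\frac{e^{-\beta/2}}{\pi\sqrt2}\,\mathcal P,\qquad \frac{R_n}{\E R_n}\stackrel{d}{\longrightarrow}\frac{\mathcal P}{\sqrt{8\pi}}.$$
In both relations all moments converge.
\end{theo}

In particular, $\Var R_n/(\E R_n)^2\to\Var\mathcal P/(8\pi)$. Wade and Xu~\cite{WX} give an integral formula for $\Var\mathcal P$, by which this limit is about $0.04$.

The Pearson walk has $\beta=0$. For the simple walk on $\Z^2$, the classical dimer integral~\cite{Kasteleyn} gives
$$\beta=-\frac1{4\pi^2}\int_{[0,2\pi]^2}\log\Bigl(1-\frac{\cos s+\cos t}2\Bigr)ds\,dt=\log4-\frac{4G}\pi,$$
where $G$ is Catalan's constant. So the lattice only multiplies the limit of $R_n/(\sqrt n\log n)$ by $\frac12e^{2G/\pi}\approx0.896$.

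\subsection{Results for general random walks}
An invertible linear map does not change $R_n$. For centred, genuinely $d$-dimensional walks with finite variance, we may therefore assume that
\begin{equation}\label{V}
\E X_1=0\quad\text{and}\quad\E X_1X_1^\top\text{ is the identity matrix}. \tag{V}
\end{equation}
Let $\sigma$ be the uniform probability measure on the sphere $\Sp^{d-1}$. For $u\in\Sp^{d-1}$ define the first strict ladder epoch and height in direction $u$,
$$T(u):=\inf\{m\ge1:\langle u,S_m\rangle>0\},\qquad \chi(u):=\langle u,S_{T(u)}\rangle,$$
and put $h(u):=\E\chi(u)$. Under \eqref{V} the function $h$ is bounded away from $0$ and $\infty$ (Lemma~\ref{ladder} below). By Spitzer's formula~\cite[Sec.~XVIII.5]{Feller},
\begin{equation}\label{Spitzer}
h(u)=\frac1{\sqrt2}\exp\Bigl(\sum_{m=1}^\infty\frac1m\Bigl[\frac12-\P(\langle u,S_m\rangle>0)\Bigr]\Bigr).
\end{equation}
Let $B$ be a standard Brownian motion in $\R^d$. The support functions of the hulls of the walk and of $B$ are
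$$M_n(u):=\max_{0\le k\le n}\langle u,S_k\rangle,\qquad M^B_t(u):=\max_{0\le s\le t}\langle u,B_s\rangle.$$
Throughout the paper, $\Lambda_n:=\sqrt n\,(\log n)^{d-1}$.

\begin{theo}\label{general}
Let $d\ge2$ and assume \eqref{V}. Then
\begin{equation}\label{L1}
\E\Bigl|R_n-c_d(\log n)^{d-1}\int\frac{M_n(u)}{h(u)}\,\sigma(du)\Bigr|=o(\Lambda_n).
\end{equation}
Moreover, in the Skorokhod space,
\begin{equation}\label{FCLT}
\Bigl(\frac{R_{\lfloor nt\rfloor}}{\Lambda_n}\Bigr)_{t\ge0}\stackrel{d}{\longrightarrow}\Bigl(c_d\int\frac{M^B_t(u)}{h(u)}\,\sigma(du)\Bigr)_{t\ge0},
\end{equation}
and all moments of $R_n/\Lambda_n$ converge to those of the limit at $t=1$.
\end{theo}

Neither symmetry nor \eqref{H} is assumed. The approximation \eqref{L1} is in $L^1$; we do not prove an almost sure version.

\subsection{Further results and references}
Section~\ref{Sec appl} gives a criterion for universality and a limit theorem for heavy-tailed walks.

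Our starting point is the method of~\cite{VZ}, which develops the work of Baxter~\cite{Baxter} and of Barndorff-Nielsen and Baxter~\cite{BNB}. A face of the hull cuts the path into blocks. Permuting the increments cyclically within a block of length $j$ shows that the block lies on the correct side of the face with probability $1/j$, even given the block sums. In~\cite{VZ} this yields expected values of sums over faces under \eqref{H}.

We add three things to this method. First, we attach exactly one face to each record, by solving a nearest point problem. Second, we remove ties by a random perturbation of constant sign, which leaves the records unchanged. Perturbing the right-hand sides of inequalities is a familiar remedy for degeneracy in linear programming~\cite{Charnes}. Third, we apply the cycle lemma conditionally on the past, so that it computes a compensator of $R_n$ and not only its mean.

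For planar walks that violate \eqref{H}, edge probabilities and the expected number of edges were recently studied in~\cite{Mysliuk, Edges}. These papers concern the hull at a fixed time, and we do not use their results.

\subsection{Structure of the paper}
Section~\ref{Sec tool} states two propositions that reduce convex records to one-dimensional records. Section~\ref{Sec appl} contains the applications. The combinatorial part of the argument is in Section~\ref{Sec comb}, and the remaining proofs are in Section~\ref{Sec proofs}. Estimates for ladder variables that are uniform in the direction are deferred to the Appendix.

\section{The main tool: reduction to dimension one}\label{Sec tool}

Let $d\ge2$. For now the distribution of $X_1$ is arbitrary. For $u\ne0$, let
$$L_n(u):=\#\{1\le k\le n:\langle u,S_k-S_l\rangle>0\text{ for all }l<k\}$$
be the number of strict ladder epochs in direction $u$. By separation, $k$ is a convex record if and only if it is a strict ladder epoch in some direction.

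Write points of $\R^d$ as $(y,z)$ with $y\in\R^{d-1}$ and $z\in\R$. Let $e_d:=(0,1)$ and $\Sp_+:=\{u\in\Sp^{d-1}:u_d>0\}$. Fix $\varepsilon>0$. Take i.i.d.\ variables $\tau_l$, uniform on $(0,1)$ and independent of the walk, and put
$$\tilde S_k:=S_k-\varepsilon(\tau_1+\dots+\tau_k)e_d .$$
Let $\F_k$ be generated by the pairs $(X_l,\tau_l)$ with $l\le k$. For $u_d>0$ define
$$I_k(u):=\I\{\langle u,\tilde S_k-\tilde S_l\rangle\ge0\text{ for all }l<k\},\qquad I_0(u):=1.$$
We call $k\ge1$ a {\it tilted record} if $I_k(u)=1$ for some $u\in\Sp_+$. Since the $\tau_l$ are positive,
\begin{equation}\label{strict}
k\ge1,\ I_k(u)=1\quad\Longrightarrow\quad k\text{ is a strict ladder epoch of $S$ in direction }u.
\end{equation}

Let $0\le r\le d-1$ and $b=(b_1,\dots,b_r)$ with $b_m=(y_m,z_m)$. If $y_1,\dots,y_r$ are linearly independent, there are unique real numbers $\mu_1,\dots,\mu_r$ such that
$$u(b):=(\mu_1y_1+\dots+\mu_ry_r,\,1)\quad\text{is orthogonal to }b_1,\dots,b_r.$$
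In this case put $g(b):=\I\{0<\mu_1<\dots<\mu_r\}$. If the $y_m$ are dependent, put $g(b):=0$ and $u(b):=e_d$. For $r=0$ we have $u(b)=e_d$ and $g(b)=1$.

Given $i\ge0$ and a tuple $\bj=(j_1,\dots,j_r)$ of positive integers, set $i_m:=i+j_1+\dots+j_m$, so that $i_0=i$. Let $b(i,\bj)$ be the tuple of {\it block sums} $\tilde S_{i_m}-\tilde S_{i_{m-1}}$, $1\le m\le r$. Define the event
$$A(i,\bj):=\{g(b)=1,\ I_{i_r}(u(b))=1\},\qquad b=b(i,\bj),$$
and a measure on $\Sp_+$ of total mass at most one,
$$\rho_\bj(\,\cdot\,):=\E\bigl[g(b)\,\I\{u(b)/|u(b)|\in\cdot\,\}\bigr],\qquad b=b(0,\bj).$$

\begin{prop}\label{exact}
For any random walk in $\R^d$ and any $\varepsilon>0$ the following hold.
\begin{enumerate}
\item Almost surely, for every $k\ge1$,
\begin{equation}\label{decomp}
\I\{k\text{ is a tilted record}\}=\sum_{r=0}^{d-1}\ \sum_{i+j_1+\dots+j_r=k}\I_{A(i,\bj)}.
\end{equation}
\item For all $i$ and $\bj$,
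\begin{equation}\label{comp}
\P\bigl(A(i,\bj)\,\big|\,\F_i\bigr)=\frac1{j_1\cdots j_r}\int I_i(u)\,\rho_\bj(du)\quad\text{a.s.}
\end{equation}
\end{enumerate}
\end{prop}

The sum of the right-hand sides of \eqref{comp} over $i$ is an average of one-dimensional record counts. The next result says that $R_n$ is close to such an average.

Call $u\in\Sp^{d-1}$ {\it regular} if, almost surely, $T(u)<\infty$ and $\langle u,S_m\rangle\ne0$ for every $m$ with $S_m\ne0$. If $u$ is regular and $u_n\to u$, then almost surely $T(u_n)=T(u)$ for all large $n$. Hence
\begin{equation}\label{chi}
\chi(u_n)\to\chi(u)>0\quad\text{a.s.}
\end{equation}
We need three conditions.
\begin{itemize}
\item[(A)] For some $a_n\to\infty$, the vectors $S_n/a_n$ converge in distribution to a centrally symmetric vector $Y$ that has a density.
\item[(B)] There is a $K$ such that $\E L_n(u)\le K\sqrt n$ for all $n$ and $u$.
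\end{itemize}
Under (A), let $\nu$ be the law of the unit normal, taken with a random sign, to the span of $d-1$ independent copies of $Y$.
\begin{itemize}
\item[(C)] For $\nu$-a.e.\ $u$, the direction $u$ is regular, and $\E|L_n(u_n)-L_n(u)|=o(\sqrt n)$ for every sequence $u_n\to u$.
\end{itemize}

\begin{prop}\label{reduction}
Let $d\ge2$ and assume {\rm (A), (B), (C)}. Then
$$\E\Bigl|R_n-c_d(\log n)^{d-1}\int L_n(u)\,\nu(du)\Bigr|=o(\Lambda_n).$$
Moreover, $\sup_{n\ge2}\E(R_n/\Lambda_n)^p<\infty$ for every $p\ge1$.
\end{prop}

\section{Applications to limit laws in $\R^d$}\label{Sec appl}

\subsection{Symmetric walks and the mean width}
Let $V_1$ be the first intrinsic volume, and let $\kappa_d$ be the volume of the unit ball in $\R^d$. Then
$$\int M_n\,d\sigma=\frac{\kappa_{d-1}}{d\kappa_d}V_1(C_n).$$
In the plane, this equals the perimeter of $C_n$ divided by $2\pi$.

\begin{cor}\label{sym}
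Let $d\ge2$. If \eqref{V} holds and $X_1$ is centrally symmetric, then
$$\frac{R_n}{(\log n)^{d-1}\,V_1(C_n)}\to\sqrt2\,e^{-\beta/2}\,c_d\,\frac{\kappa_{d-1}}{d\kappa_d}\quad\text{in probability}.$$
\end{cor}

\begin{proof}
By Lemma~\ref{ladder}, $\sigma$-almost every $u$ is regular. For such $u$, symmetry gives $\P(\langle u,S_m\rangle>0)=\frac12-\frac12\P(S_m=0)$. So $h(u)=e^{\beta/2}/\sqrt2$ by \eqref{Spitzer}, and in particular $\beta<\infty$. By Donsker's theorem, $V_1(C_n)/\sqrt n$ has an a.s.\ positive limit in distribution. Now use \eqref{L1}.
\end{proof}

Theorem~\ref{planar} follows from Theorem~\ref{general} by inserting this value of $h$. Indeed, $c_2=1$, $\int M_1^B\,d\sigma=\mathcal P/(2\pi)$, and $\E M^B_1(u)=\sqrt{2/\pi}$. The limit is non-degenerate, because the Wiener measure has full support.

\subsection{The range of universality}
Under \eqref{V}, Theorem~\ref{general} shows that $R_n/\E R_n$ converges, with all moments, to
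$$\Xi_\varphi:=\sqrt{\frac\pi2}\int M_1^B(u)\varphi(u)\,\sigma(du),\qquad\varphi:=\frac{1/h}{\int(1/h)\,d\sigma}.$$
For symmetric walks $\varphi=1$ almost everywhere.

\begin{cor}\label{univ}
Assume \eqref{V}. If $h$ is $\sigma$-a.e.\ constant, then $R_n/\E R_n$ converges in distribution to $\Xi_1$. Otherwise the limit has strictly larger variance than $\Xi_1$.
\end{cor}

\begin{proof}
Put $\psi:=\varphi-1$, so that $\int\psi\,d\sigma=0$ and $\Xi_\varphi=\Xi_1+\Xi_\psi$. By rotational invariance, $\E M_1^B(u)$ and $\Cov(M_1^B(u),\Xi_1)$ do not depend on $u$. Hence $\Xi_\psi$ is centred and uncorrelated with $\Xi_1$, and
$$\Var\Xi_\varphi=\Var\Xi_1+\E\,\Xi_\psi^2 .$$
Suppose that $\Xi_\psi=0$ a.s. The Wiener measure has full support, so $\psi$ is orthogonal to the support function of every polytope that contains the origin. By approximation, the same holds for every convex body that contains the origin. Any $C^2$ function on the sphere becomes such a support function after a large constant is added. Therefore $\psi=0$ a.e.
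\end{proof}

The second case does occur. Take $X_1=(\xi-1,\xi')$, where $\xi$ is standard exponential, $\xi'$ is standard normal, and the two are independent. All directions are regular, so $h$ is continuous by Lemma~\ref{ladder}. Lack of memory gives $h(e_1)=1$, while $h(e_2)=1/\sqrt2$ by \eqref{Spitzer}.

\subsection{Heavy tails}
Let $(Y_t)_{t\ge0}$ be a genuinely $d$-dimensional symmetric $\alpha$-stable L\'evy process, $0<\alpha\le2$. Let $\lambda_t(u)$ be the local time at the supremum of $\langle u,Y_t\rangle$, normalized by $\E\int_0^\infty e^{-t}d\lambda_t(u)=1$. Define $\nu$ as in Section~\ref{Sec tool}, with $Y=Y_1$.

\begin{theo}\label{stable}
Let $d\ge2$. Assume that $X_1$ is centrally symmetric and satisfies \eqref{H}, and that $S_n/a_n$ converges in distribution to $Y_1$. Then
$$\frac{R_n}{\Lambda_n}\stackrel{d}{\longrightarrow}c_d\int\lambda_1(u)\,\nu(du),$$
and all moments converge. The integral is that of an $L^1$-valued function.
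\end{theo}

\section{Combinatorial arguments}\label{Sec comb}

We use the cycle lemma in its classical form.

\begin{lem}\label{cycle}
Let $x_1,\dots,x_j$ be real numbers with zero sum. Assume that their partial sums $s_0=0,s_1,\dots,s_{j-1}$ are distinct. Then exactly one of the $j$ cyclic shifts of the sequence has all its partial sums non-positive.
\end{lem}

\begin{proof}
The shift that starts with $x_{m+1}$ has partial sums $s_l-s_m$, $0\le l<j$, in some order. They are all non-positive exactly when $s_m$ is the largest of the $s_l$.
\end{proof}

The perturbation provides the required absence of ties.

\begin{lem}\label{ties}
Fix $i$ and $\bj$, and put $k=i_r$ and $b=b(i,\bj)$. Let $l\ne l'$ be elements of $\{0,\dots,k\}$ with $l\notin\{i_0,\dots,i_r\}$. Then $\langle u(b),\tilde S_l-\tilde S_{l'}\rangle\ne0$ almost surely.
\end{lem}

\begin{proof}
Condition on the walk $S$, and put $t_m:=\tau_{m+1}+\dots+\tau_k$. The vector $(t_0,\dots,t_{k-1})$ has a density. The vector $u(b)$ is a function of $t_{i_0},\dots,t_{i_{r-1}}$, and its last coordinate is $1$. So the scalar product in question equals $\varepsilon t_l$ plus a function of the other $t_m$.
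\end{proof}

{\bf Proof of Proposition~\ref{exact}.}

\underline{Proof of \eqref{decomp}.} Let $\pi$ be the projection onto the first $d-1$ coordinates. The time $k$ is a tilted record if and only if the polyhedron
$$P:=\{w\in\R^{d-1}:\langle(w,1),\tilde S_k-\tilde S_l\rangle\ge0\text{ for all }l<k\}$$
is non-empty. The inward normal of the $l$-th constraint is $\pi(S_k-S_l)$. If $P$ is empty, none of the events $A(i,\bj)$ with $i_r=k$ occurs.

Suppose that $P\ne\varnothing$, and let $w^*$ be its point nearest to the origin. By the Kuhn--Tucker conditions, a point $w\in P$ equals $w^*$ if and only if it is a non-negative combination of the normals of the constraints that are tight at $w$. By Carath\'eodory's theorem for cones, we can write
\begin{equation}\label{KT}
w^*=\sum_{m=1}^r\theta_m\,\pi(S_k-S_{i_{m-1}}),\qquad\theta_m>0,
\end{equation}
where $i_0<\dots<i_{r-1}<k$ index tight constraints with linearly independent normals. Thus $r\le d-1$, and $r=0$ if $w^*=0$.

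Put $i_r:=k$, and let $b_m=(y_m,z_m)$ be the corresponding block sums. Then $\pi(S_k-S_{i_{m-1}})=y_m+\dots+y_r$. Hence the $y_m$ are linearly independent, and \eqref{KT} becomes $w^*=\sum_m(\theta_1+\dots+\theta_m)y_m$. Tightness means that $(w^*,1)$ is orthogonal to every $b_m$. Therefore $u(b)=(w^*,1)$ and $\mu_m=\theta_1+\dots+\theta_m$, so the corresponding event $A(i,\bj)$ occurs.

Conversely, suppose that $A(i,\bj)$ occurs with $i_r=k$. Reversing the computation shows that $\pi u(b)$ lies in $P$ and is a non-negative combination of tight normals. So $\pi u(b)=w^*$. By Lemma~\ref{ties}, almost surely $\{i_0,\dots,i_{r-1}\}$ is the set of {\it all} constraints that are tight at $w^*$. This determines $i$ and $\bj$, so exactly one event occurs.

\underline{Proof of \eqref{comp}.} Write $b=b(i,\bj)$. The numbers $\langle u(b),\tilde S_{i_m}\rangle$, $0\le m\le r$, coincide when $g(b)=1$. Hence $\I_{A(i,\bj)}=g(b)\,I_i(u(b))\,\I_D$, where
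$$D:=\bigcap_{m=1}^r\bigl\{\langle u(b),\tilde S_l-\tilde S_{i_{m-1}}\rangle\le0\text{ for }i_{m-1}<l\le i_m\bigr\}.$$
Consider the $j_1\cdots j_r$ permutations that shift the pairs $(X_l,\tau_l)$ cyclically within each block $i_{m-1}<l\le i_m$. They preserve the joint law of the sequence. They change neither $b$ nor the first $i$ pairs. By Lemmas~\ref{cycle} and~\ref{ties}, almost surely on $\{g(b)=1\}$ exactly one of them produces the event $D$. Averaging over these permutations gives
$$\P\bigl(A(i,\bj)\,\big|\,\F_i\bigr)=\frac1{j_1\cdots j_r}\,\E\bigl[g(b)I_i(u(b))\,\big|\,\F_i\bigr].$$
Finally, $b$ is independent of $\F_i$ and has the law of $b(0,\bj)$. This proves \eqref{comp}. \qed

\section{Proofs}\label{Sec proofs}

Denote $H_n:=1+\frac12+\dots+\frac1n$. A convex record or a ladder epoch that occurs after time $k$ is also one for the walk restarted at time $k$. By \eqref{strict}, it follows that under (B), for all $k,m\ge0$ and $u\in\Sp_+$,
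\begin{equation}\label{restart}
\E[R_{k+m}-R_k\,|\,\F_k]\le\E R_m,\qquad\E\Bigl[\sum_{i=k+1}^{k+m}I_i(u)\,\Big|\,\F_k\Bigr]\le K\sqrt m .
\end{equation}
We also use the following bound, which is obtained by expanding the square. If $\eta_k\in[0,a]$ is a finite adapted sequence and $\E[\sum_{l>k}\eta_l\,|\,\F_k]\le a'$ for every $k$ in its range, then
\begin{equation}\label{square}
\E\Bigl(\sum_k\eta_k\Bigr)^2\le(a+2a')\,\E\sum_k\eta_k .
\end{equation}

{\bf Proof of Proposition~\ref{reduction}.}

\underline{Step 1: moment bounds.} This step uses only (B). Let $R_n^+$, $R_n^-$ and $R_n^0$ count the times $k\le n$ that are strict ladder epochs in some direction with $u_d>0$, $u_d<0$ and $u_d=0$, respectively. For a given $k$, the admissible directions form an open convex cone. This cone meets $\{u_d=0\}$ if and only if it meets both open half-spaces. Hence
\begin{equation}\label{incl}
R_n=R_n^++R_n^--R_n^0 .
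\end{equation}

Let $\tilde R_n$ be the number of tilted records up to time $n$. By \eqref{strict}, $\tilde R_n\le R_n^+$. For a given path, equality holds once $\varepsilon$ is small enough, because finitely many strict inequalities survive a small perturbation. Proposition~\ref{exact} and \eqref{restart} give
$$\E\tilde R_n\le(K\sqrt n+1)\sum_{r=0}^{d-1}H_n^r .$$
Letting $\varepsilon\to0$ gives the same bound for $\E R_n^+$, and by reflection for $\E R_n^-$. Thus
\begin{equation}\label{first}
\E R_n=O(\Lambda_n).
\end{equation}

Next, $R_n^0$ is the number of convex records of the projected walk $\pi S$ in $\R^{d-1}$, which also satisfies (B). So $\E R_n^0=O(\sqrt n(\log n)^{d-2})$. This follows from \eqref{first} if $d\ge3$, and directly from (B) if $d=2$.

Iterating the first inequality in \eqref{restart} gives $\E\binom{R_n}p\le(\E R_n)^p$ for every integer $p\ge1$. With \eqref{first}, this proves the last claim of the proposition.

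By \eqref{incl} and reflection, it remains to show that
\begin{equation}\label{goal}
\E\Bigl|R_n^+-c_d(\log n)^{d-1}\int_{\Sp_+}L_n\,d\nu\Bigr|=o(\Lambda_n).
\end{equation}
Here we used that $\nu\{u_d=0\}=0$, since $Y$ has a density. From now on we take $\varepsilon=\varepsilon_n\le n^{-2}$ so small that $\E(R_n^+-\tilde R_n)\le1$.

\underline{Step 2: removal of long blocks.} For large $n$ put
$$J:=\lfloor n/\log n\rfloor,\qquad\ell:=(d-1)J,\qquad N:=n-\ell,\qquad\mathcal J:=\{1,\dots,J\}^{d-1},$$
and define
$$\xi_i:=\sum_{\bj\in\mathcal J}\I_{A(i,\bj)},\qquad W:=\sum_{i=0}^N\xi_i .$$
By \eqref{decomp}, $W\le\tilde R_n$. A term of $\tilde R_n$ that is missing from $W$ has $r\le d-2$, or some $j_m>J$, or $i>N$. Hence \eqref{comp} and \eqref{restart} give
$$\E(\tilde R_n-W)\le(K\sqrt n+1)\Bigl(\sum_{r=0}^{d-2}H_n^r+H_n^{d-1}-H_J^{d-1}\Bigr)+K\sqrt\ell\,H_J^{d-1}=o(\Lambda_n).$$

\underline{Step 3: replacing $W$ by its compensator.} Put $\hat\xi_i:=\E[\xi_i\,|\,\F_i]$ and $\hat W:=\sum_{i=0}^N\hat\xi_i$. By \eqref{comp},
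\begin{equation}\label{hat}
\hat\xi_i=\int I_i(u)\,\rho(du),\qquad\rho:=\sum_{\bj\in\mathcal J}\frac{\rho_\bj}{j_1\cdots j_{d-1}}.
\end{equation}
The measure $\rho$ is deterministic and has mass at most $H_J^{d-1}$.

Let $W_q$ and $\hat W_q$ be the parts of the sums $W$ and $\hat W$ with $q\ell\le i<(q+1)\ell$. The difference $W_q-\hat W_q$ is $\F_{(q+2)\ell}$-measurable, and its conditional mean given $\F_{q\ell}$ is zero. So two such differences are orthogonal unless their indices are equal or adjacent. Since $W_q,\hat W_q\ge0$, we obtain
$$\E(W-\hat W)^2\le3\sum_q\bigl(\E W_q^2+\E\hat W_q^2\bigr).$$

Group the terms of $W_q$ by their final time $k=i_{d-1}$, which satisfies $q\ell<k\le(q+2)\ell$. By \eqref{decomp}, each group sums to an $\F_k$-measurable indicator, which vanishes unless $k$ is a convex record. Then \eqref{restart} and \eqref{square} give
$$\E W_q^2\le(1+2\,\E R_{2\ell})\,\E W_q .$$
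Similarly, \eqref{hat}, \eqref{restart} and \eqref{square} give
$$\E\hat W_q^2\le H_J^{d-1}(1+2K\sqrt\ell)\,\E\hat W_q .$$
Sum over $q$, and use $\E\hat W=\E W\le\E R_n$ together with \eqref{first}. This yields
$$\E(W-\hat W)^2=O\bigl(\sqrt\ell\,(\log n)^{d-1}\Lambda_n\bigr)=o(\Lambda_n^2).$$

\underline{Step 4: the limit of the measures $\rho$.} Put $\nu_n:=(d-1)!\,H_J^{1-d}\rho$. We claim that, weakly on the sphere,
\begin{equation}\label{weak}
\nu_n\to2^{2-d}\,\nu|_{\Sp_+}.
\end{equation}

Let $\gamma_1,\dots,\gamma_{d-1}$ be independent, with $\P(\gamma_m=j)=1/(jH_J)$ for $1\le j\le J$. Let $b_m=(y_m,z_m)$ be the position at time $\gamma_m$ of the $m$-th of $d-1$ independent copies of $\tilde S$, which are also independent of the $\gamma_m$. For a continuous function $f$ on the sphere,
$$\int f\,d\nu_n=(d-1)!\,\E\bigl[g(b)f(u(b)/|u(b)|)\bigr].$$

The $b_m$ are i.i.d. Permuting them permutes the $\mu_m$ and does not change $u(b)$. When the $y_m$ are linearly independent, the $\mu_m$ are a.s.\ distinct. Indeed, given the $y_m$, the vector $(\mu_m)$ is an invertible linear image of $(z_m)$, which has a conditional density. Averaging over the permutations, we get
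\begin{equation}\label{perm}
\int f\,d\nu_n=\E\bigl[\I\{\mu_1>0,\dots,\mu_{d-1}>0\}\,f(u(b)/|u(b)|)\bigr],
\end{equation}
where the indicator is zero if the $y_m$ are dependent.

Multiplying one vector $b_m$ by $t\ne0$ leaves $u(b)$ unchanged and divides $\mu_m$ by $t$. So we may replace $b_m$ in \eqref{perm} by $b_m/a_{\gamma_m}$. We have $\gamma_m\to\infty$ in probability and $\varepsilon_n\gamma_m\le1/n$. Hence, by (A), the rescaled vectors converge in distribution to independent copies of $Y$. The function of $b$ in \eqref{perm} is bounded and continuous outside a Lebesgue null set. Therefore \eqref{perm} converges to the same expression for these copies.

Changing the sign of one copy preserves their joint law and $u(b)$, and changes the sign of one $\mu_m$. So the limit equals $2^{1-d}\,\E f(u(b)/|u(b)|)$. In the limit, $u(b)/|u(b)|$ has law $2\nu|_{\Sp_+}$. This proves \eqref{weak}.

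\underline{Step 5: conclusion.} Put $\tilde L(u):=\sum_{i=0}^NI_i(u)$. By \eqref{hat},
\begin{equation}\label{What}
\hat W=\frac{H_J^{d-1}}{(d-1)!}\int\tilde L\,d\nu_n .
\end{equation}
Let $v\in\Sp_+$. By \eqref{strict}, $\tilde L(v)\le L_N(v)+1$. Conversely, suppose that $i\le n$ is a strict ladder epoch in direction $v$ at which the running maximum increases by more than $1/n$. Then $I_i(v)=1$, because $\varepsilon_nn\le1/n$. By the strong Markov property, the expected number of the other ladder epochs up to time $n$ is at most $(K\sqrt n+1)\,\P(T(v)<\infty,\ \chi(v)\le1/n)$. Thus
$$\E|\tilde L(v)-L_n(v)|\le1+K\sqrt\ell+(K\sqrt n+1)\,\P\bigl(T(v)<\infty,\ \chi(v)\le1/n\bigr).$$
Combining this with \eqref{chi} and (C), we see that for $\nu$-a.e.\ $u\in\Sp_+$ and every sequence $u_n\to u$ in $\Sp_+$,
\begin{equation}\label{pointwise}
n^{-1/2}\,\E|\tilde L(u_n)-L_n(u)|\to0 .
\end{equation}
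By (B), the left-hand side is bounded uniformly in $n$, $u_n$ and $u$.

By \eqref{weak} and Skorokhod's representation theorem, there are random vectors $U_n\to U$ a.s., independent of $S$ and of the $\tau_l$, whose laws are the normalized measures $\nu_n$ and $\nu|_{\Sp_+}$. Apply \eqref{pointwise} with $u_n=U_n$ and $u=U$, and use dominated convergence. The total masses in \eqref{weak} also converge, so
$$\E\Bigl|\int\tilde L\,d\nu_n-2^{2-d}\int_{\Sp_+}L_n\,d\nu\Bigr|=o(\sqrt n).$$
Since $H_J\sim\log n$, this relation, \eqref{What} and Steps 2 and 3 give \eqref{goal}. \qed

\medskip
{\bf Proof of Theorem~\ref{general}.} By the central limit theorem, (A) holds with $\nu=\sigma$. Lemma~\ref{ladder} gives (B) and the regularity of almost every direction.

Let $u$ be regular and $u_n\to u$. Then $h(u_n)\to h(u)$. By Doob's inequality,
$$\E|M_n(u_n)-M_n(u)|\le|u_n-u|\,\E\max_{k\le n}|S_k|=o(\sqrt n).$$
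So (C) follows from \eqref{renewal}. Proposition~\ref{reduction} and \eqref{renewal} now give \eqref{L1}.

Since $1/h$ is bounded, the map $f\mapsto\int\max_{s\le t}\langle u,f(s)\rangle\,h(u)^{-1}\sigma(du)$ is continuous for the locally uniform topology. Apply \eqref{L1} at the times $\lfloor nt\rfloor$ and use Donsker's theorem. This gives convergence of the finite-dimensional distributions in \eqref{FCLT}. The processes are non-decreasing and the limit is continuous, so the convergence holds in the Skorokhod space. The moments converge by the last claim of Proposition~\ref{reduction}. \qed

\medskip
{\bf Proof of Theorem~\ref{stable}.} Condition (A) holds because $Y_1$ has a density. Every projection of the walk is symmetric and has continuous increments, so every direction is regular. By Sparre Andersen's theorem~\cite[Sec.~XII.7]{Feller},
$$\E L_n(u)=\sum_{k=1}^n\binom{2k}k4^{-k}\le2\sqrt n .$$
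This is (B). By \eqref{square}, the variables $L_n(u)/\sqrt n$ are bounded in $L^2$, uniformly in $u$.

We use the following theorem of Chaumont and Doney~\cite{CD}. Let $Z$ be a real L\'evy process for which $0$ is regular for $(0,\infty)$. Let $\lambda$ be its local time at the supremum, normalized by $\E\int_0^\infty e^{-t}d\lambda_t=1$. Let $\zeta^{(n)}$ be random walks such that $\zeta^{(n)}_{\lfloor n\,\cdot\rfloor}\to Z$ a.s.\ in the Skorokhod topology. Then the number of ladder epochs of $\zeta^{(n)}$ up to time $nt$, divided by
$$\exp\Bigl(\sum_{k\ge1}k^{-1}e^{-k/n}\,\P(\zeta_k^{(n)}>0)\Bigr),$$
converges in probability to $\lambda_t$. For symmetric walks with continuous increments, this divisor is $(1-e^{-1/n})^{-1/2}\sim\sqrt n$.

By the stable invariance principle and Skorokhod's representation theorem, there are copies $S^{(n)}$ of $S$ such that $S^{(n)}_{\lfloor n\,\cdot\rfloor}/a_n\to(Y_t)$ a.s. Denote their ladder counts by $L^{(n)}$. For any $u_n\to u$, apply the quoted theorem to $\zeta^{(n)}=\langle u_n,S^{(n)}\rangle/a_n$. It gives $L_n^{(n)}(u_n)/\sqrt n\to\lambda_1(u)$ in probability, and hence in $L^1$.

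Comparing with the constant sequence $u_n=u$ proves (C). By dominated convergence, $n^{-1/2}\int L_n^{(n)}d\nu\to\int\lambda_1\,d\nu$ in $L^1$. Proposition~\ref{reduction} completes the proof. \qed

\section*{Appendix}

The estimates below are classical for a single direction. We need them uniformly over the sphere. A related uniform result, under \eqref{H}, is proved by different means in the Appendix of~\cite{VZ}.

\begin{lem}\label{ladder}
Assume \eqref{V}. Then the following hold.
\begin{enumerate}
\item The variables $\chi(u)$, $u\in\Sp^{d-1}$, are uniformly integrable, and $h$ is bounded away from $0$ and $\infty$.
\item Almost every direction is regular, and $h$ is continuous at every regular direction.
\item Condition {\rm (B)} holds, and
\begin{equation}\label{renewal}
\sup_{u\in\Sp^{d-1}}\E\Bigl|L_n(u)-\frac{M_n(u)}{h(u)}\Bigr|=o(\sqrt n).
\end{equation}
\end{enumerate}
\end{lem}

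\begin{proof}
Write $\zeta_m:=\langle u,S_m\rangle$. This walk is centred and non-degenerate, so it oscillates. The function $u\mapsto\E\max(\zeta_1,0)$ is continuous and positive on the sphere, and $\E\zeta_1^2=1$. By the Paley--Zygmund inequality, there is a $c>0$ such that
$$\P(\zeta_1\ge c)\ge c\quad\text{and}\quad\P(\zeta_1\le-c)\ge c\qquad\text{for all }u.$$
In particular, $h(u)\ge c^2$.

(1) Consider the measure
$$\Gamma(\,\cdot\,):=\sum_{m\ge0}\P(\zeta_1\le0,\dots,\zeta_m\le0,\ -\zeta_m\in\cdot\,).$$
By time reversal, it is the renewal measure of the weak descending ladder heights. Each of these heights is at least $c$ with probability at least $c$. Hence $\Gamma([y,y+c))\le1/c$ for every $y$, and for $x\ge0$,
$$\P(\chi(u)>x)=\int\P(\zeta_1>x+y)\,\Gamma(dy)\le\frac1c\sum_{l\ge0}\P(|X_1|>x+lc).$$
The right-hand side does not depend on $u$. It is integrable over $x\ge0$ because $\E|X_1|^2<\infty$.

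(2) A non-zero vector is orthogonal to a $\sigma$-null set of directions. By Fubini's theorem, almost every direction is regular. Continuity of $h$ follows from \eqref{chi} and part~(1).

(3) Let $\chi_1,\chi_2,\dots$ be the successive strict ladder heights, and put $L:=L_n(u)$. Then $M_n(u)=\chi_1+\dots+\chi_L$. The index $L+1$ is a bounded stopping time for the i.i.d.\ sequence of pairs of ladder durations and heights. Wald's identity and Doob's inequality give
$$c^2\,\E(L+1)\le\E\sum_{m\le L+1}\min(\chi_m,c)\le\E M_n(u)+c\le2\sqrt n+c .$$
This proves (B).

Fix $a>0$. Put $\chi_m':=\min(\chi_m,a)$ and $\delta(a):=\sup_u\E\max(\chi(u)-a,0)$. We have
\begin{multline*}
M_n(u)-h(u)(L+1)=\sum_{m\le L+1}(\chi_m'-\E\chi_1')-\chi'_{L+1}\\
+\sum_{m\le L}(\chi_m-\chi_m')-(L+1)\,\E(\chi_1-\chi_1').
\end{multline*}
Apply Wald's second identity to the first sum and Wald's first identity to the second. This yields
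$$\E|M_n(u)-h(u)(L+1)|\le a\sqrt{\E(L+1)}+a+2\delta(a)\,\E(L+1).$$
Divide by $\sqrt n$ and use (B). Let $n\to\infty$ and then $a\to\infty$. Since $\delta(a)\to0$ and $h$ is bounded above and below by part~(1), we obtain \eqref{renewal}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BNB} O. Barndorff-Nielsen and G. Baxter. Combinatorial lemmas in higher dimensions. {\it Trans. Amer. Math. Soc.} 108 (1963), 313--325.

\bibitem{Baxter} G. Baxter. A combinatorial lemma for complex numbers. {\it Ann. Math. Statist.} 32 (1961), 901--904.

\bibitem{Charnes} A. Charnes. Optimality and degeneracy in linear programming. {\it Econometrica} 20 (1952), 160--170.

\bibitem{CD} L. Chaumont and R. A. Doney. Invariance principles for local times at the maximum of random walks and L\'evy processes. {\it Ann. Probab.} 38 (2010), 1368--1389.

\bibitem{Feller} W. Feller. {\it An Introduction to Probability Theory and Its Applications, Vol. II}. 2nd ed., Wiley, 1971.

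\bibitem{GL} C. Godr\`eche and J.-M. Luck. On sequences of convex records in the plane. {\it J. Stat. Mech.} (2024).

\bibitem{KVZ} Z. Kabluchko, V. Vysotsky and D. Zaporozhets. Convex hulls of random walks, hyperplane arrangements, and Weyl chambers. {\it Geom. Funct. Anal.} 27 (2017), 880--918.

\bibitem{Kasteleyn} P. W. Kasteleyn. The statistics of dimers on a lattice. {\it Physica} 27 (1961), 1209--1225.

\bibitem{MZ} S. N. Majumdar and R. M. Ziff. Universal record statistics of random walks and L\'evy flights. {\it Phys. Rev. Lett.} 101 (2008), 050601.

\bibitem{Mysliuk} A. Mysliuk. Asymptotic probability of a fixed edge being on the boundary of the convex hull of a random walk in $\Z^2$. arXiv:2605.00997, 2026.

\bibitem{Edges} On the number of edges of the convex hull of a planar random walk without the general position assumption. arXiv:2612.14143, 2026.

\bibitem{VZ} V. Vysotsky and D. Zaporozhets. Convex hulls of multidimensional random walks. {\it Trans. Amer. Math. Soc.} 370 (2018), 7985--8012.

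\bibitem{WX} A. R. Wade and C. Xu. Convex hulls of random walks and their scaling limits. {\it Stochastic Process. Appl.} 125 (2015), 4300--4320.

\end{thebibliography}

\end{document}
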